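\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cantor}{{}^\omega2}
\newcommand{\baire}{{}^\omega\omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Sbf}{\mathbf S}
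\newcommand{\Pbb}{\mathbb P}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\bfrak}{\mathfrak b}
\newcommand{\dfrak}{\mathfrak d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\leqT}{\preceq_{\mathrm T}}
\newcommand{\eqT}{\cong_{\mathrm T}}
\newcommand{\leqKB}{\leq_{\mathrm{KB}}}
\newcommand{\leqKBd}{\leq_{\overline{\mathrm{KB}}}}

\begin{document}

\title[Null sets modulo an ideal]{Null sets modulo an ideal: inclusions, Tukey types and cardinal characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gavalov\'a and Mej\'ia attached to each ideal $J$ on $\omega$ two $\sigma$-ideals $\Ncal^*_J\subseteq\Ncal_J$ of Lebesgue null sets, and used them to characterize the Baire property and near coherence. We determine all inclusions between these $\sigma$-ideals. It follows that the Filter Dichotomy holds iff $\Ncal^*_J=\Ncal_J$ for every non-meager $J$. We also identify the Tukey types of $\Ncal_J$ and $\Ncal^*_J$ for every $J$.

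We then show that the additivity, covering, uniformity and cofinality of $\Ncal_J$, for a maximal ideal $J$, can be any uncountable regular cardinals of which the first is least and the last is greatest. In the Cohen model we determine exactly which quadruples of regular cardinals, up to the number of Cohen reals, occur for $\Ncal_J$ and for $\Ncal^*_J$.
\end{abstract}

\maketitle

\section{Introduction}

A classical notion of smallness often has a version for each ideal $J$ on the natural numbers, obtained by reading ``belongs to $J$'' in place of ``is finite''. One then wants to know how much of $J$ the new notion remembers, and how its cardinal characteristics depend on $J$. We study these two problems for Lebesgue measure zero.

Let $\Ob$ be the set of sequences $\bar c=\la c_n:n<\omega\ra$ of clopen subsets of $\cantor$ such that
\[\bar c[x]:=\{n<\omega:x\in c_n\}\]
is finite for almost every $x$. Gavalov\'a and Mej\'ia~\cite{GM} put a set $X\subseteq\cantor$ in $\Ncal_J$ if, for some $\bar c\in\Ob$, all the sets $\bar c[x]$ with $x\in X$ belong to $J^+:=\mathcal P(\omega)\smallsetminus J$. Using the dual filter $J^d$ instead of $J^+$ gives $\Ncal^*_J$. These are $\sigma$-ideals and
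\[\Ecal\subseteq\Ncal^*_J\subseteq\Ncal_J\subseteq\Ncal,\]
where $\Ncal$ is the null ideal and $\Ecal$ is the $\sigma$-ideal generated by the closed null sets. The main structural results of~\cite{GM} say that each of the equalities $\Ncal_J=\Ncal$ and $\Ncal^*_J=\Ecal$ characterizes the Baire property of $J$, and that $\Ncal^*_J\subseteq\Ncal_K$ characterizes near coherence of $J$ and $K$. They leave open, for instance, when $\Ncal_J=\Ncal_K$ and when $\Ncal^*_J=\Ncal_J$.

Our first theorem decides every inclusion. The definition above makes sense with any semifilter $S$ in place of $J^+$ or $J^d$, and gives a family $\Ncal(S)$. Following Banakh and Zdomskyy~\cite{BZ}, $S$ is \emph{subcoherent} to $T$, written $S\Subset T$, if some finite-to-finite relation maps every member of $S$ to a member of $T$. The remaining notation is reviewed in Section~\ref{sec:semi}.

\begin{mainthm}[Theorems~\ref{thm:incl} and~\ref{thm:ideals}]\label{A}
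For all semifilters $S$ and $T$, $\Ncal(S)\subseteq\Ncal(T)$ iff $S\Subset T$. For ideals $J$ and $K$ on $\omega$:
\begin{enumerate}[label=\rm(\alph*)]
\item $\Ncal^*_J\subseteq\Ncal^*_K$ iff $\Ncal_K\subseteq\Ncal_J$ iff $J\leqKB L\leqKBd K$ for some ideal $L$.
\item $\Ncal_J\subseteq\Ncal^*_K$ iff some finite-to-one function sends $J$ and $K$ to the same maximal ideal.
\end{enumerate}
\end{mainthm}

Part (a) is a converse of the monotonicity theorem of~\cite{GM}, as sought in~\cite[Question~8.1]{GM}. Part (b) leads to the \emph{Filter Dichotomy}, the statement that every ideal on $\omega$ has a finite-to-one image which is either maximal or the ideal $\Fin$ of finite sets.

\begin{mainthm}[Corollary~\ref{cor:FD}]\label{B}
The Filter Dichotomy holds iff $\Ncal^*_J=\Ncal_J$ for every non-meager ideal $J$, iff $\Ncal_J$ is the same for all non-meager $J$.
\end{mainthm}

The Filter Dichotomy is consistent by Blass and Laflamme~\cite{BL}, and Mildenberger and Shelah~\cite{MS} showed that it does not follow from near coherence of filters (NCF). So Questions~8.2 and~8.3 of~\cite{GM} have negative answers.

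For the cardinal characteristics, let $\Sbf_J$ be $\Ob$ preordered by $\bar c\subseteq^J\bar d$ iff $\{n:c_n\nsubseteq d_n\}\in J$, and let $\bfrak_J(\Ob)$ and $\dfrak_J(\Ob)$ be its unbounding and dominating numbers. Gavalov\'a and Mej\'ia proved $\bfrak_J(\Ob)\le\add(\Ncal_J)$ and $\cof(\Ncal_J)\le\dfrak_J(\Ob)$, with equality for $J=\Fin$. We show that equality always holds.

\begin{mainthm}[Corollary~\ref{cor:tukey} and Lemma~\ref{lem:bounds}]\label{C}
For every ideal $J$, $\Ncal^*_J\leqT\Ncal_J\eqT\Sbf_J$. Moreover,
\[\bfrak_J(\Ob)=\add(\Ncal_J)\le\add(\Ncal^*_J)\quad\text{and}\quad
\mathfrak g\le\cof(\Ncal^*_J)\le\cof(\Ncal_J)=\dfrak_J(\Ob).\]
\end{mainthm}

This answers Questions~8.5 and~8.7 of~\cite{GM}. The Tukey type of $\Ncal^*_J$ is given by Theorem~\ref{thm:tukey}. The inclusions and the Tukey types both come from Main Lemma~\ref{ML}. That lemma uses the independent sets from Bartoszy\'nski's characterization of $\add(\Ncal)$ (see~\cite{Bar} and~\cite[Sec.~2.3]{BJ}). The classical argument finds a point in infinitely many prescribed sets, whereas we need a point in all of them. We obtain it by estimating Fourier--Walsh coefficients.

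Call $(\add(\mathcal I),\cov(\mathcal I),\non(\mathcal I),\cof(\mathcal I))$ the \emph{constellation} of $\mathcal I$. Building on Canjar~\cite{Can}, it is shown in~\cite{GM} that the Cohen model has maximal ideals $J$ for which $\Ncal_J$ has constellation $(\kappa,\kappa,\kappa,\kappa)$, and that sums of these give two different values. This method is developed for slalom numbers in~\cite{CGMRS}. Four different values were known for $\Ncal$~\cite{Mej} and for $\Ecal$~\cite{Car}, that is, for meager $J$. Question~8.6 of~\cite{GM} asks for four different values with $J$ non-meager, or maximal. We obtain all regular values allowed by the trivial inequalities. Say that $\vec\kappa=(\kappa_1,\kappa_2,\kappa_3,\kappa_4)$ is \emph{admissible} if its entries are uncountable regular cardinals and $\kappa_1\le\kappa_i\le\kappa_4$ for $i=2,3$.

\begin{mainthm}[Theorems~\ref{thm:values} and~\ref{thm:cohen}]\label{D}
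For every admissible $\vec\kappa$, some ccc poset forces that $\vec\kappa$ is the constellation of $\Ncal_J$ for a maximal ideal $J$.

After adding $\lambda\geq\aleph_1$ Cohen reals, the following holds for every quadruple $\vec\kappa$ of regular cardinals ${\le}\lambda$.
\begin{enumerate}[label=\rm(\alph*)]
\item $\vec\kappa$ is the constellation of some $\Ncal_J$ iff it is admissible and $\kappa_2\le\kappa_3$. In this case $J$ can be taken maximal.
\item $\vec\kappa$ is the constellation of some $\Ncal^*_J$ iff it is admissible.
\end{enumerate}
\end{mainthm}

As in Canjar's method, we generate an ultrafilter from sets on which generic reals behave well. The difficulty is that four different cofinalities impose circular demands on these reals. We meet finitely many demands at once by randomly perturbing a generic sequence.

Our last theorem answers Questions~8.4, 8.8 and~8.9 of~\cite{GM}.

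\begin{mainthm}[Theorems~\ref{thm:sep} and~\ref{thm:centered}]\label{E}
Each of the following is consistent with {\rm ZFC}.
\begin{enumerate}[label=\rm(\alph*)]
\item $\add(\Ncal_J)<\add(\Ncal^*_J)=\cof(\Ncal^*_J)<\cof(\Ncal_J)$ for some non-meager ideal $J$.
\item $\cov(\Ncal_J)<\mathfrak p=\mathfrak u=\mathfrak i<\non(\Ncal_J)$ for some maximal ideal $J$.
\end{enumerate}
\end{mainthm}

Of the two remaining questions of~\cite{GM}, Theorem~\ref{thm:extremes} answers Question~8.11 and partly answers Question~8.10.

\subsection*{Structure of the paper}
Section~\ref{sec:semi} fixes notation and proves Main Lemma~\ref{ML}. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:coh}, Theorem~\ref{C} in Section~\ref{sec:card}, and Theorems~\ref{D} and~\ref{E} in Section~\ref{sec:cons}. Section~\ref{sec:Q} lists what is left open.

\section{Measure zero modulo semifilters}\label{sec:semi}

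Ideals on countable sets are proper and contain the finite sets. We write $\mu$ for Lebesgue measure on $\cantor$. Thus $\bar c\in\Ob$ iff $\mu(\bigcup_{n\ge m}c_n)\to0$. For the classical cardinal characteristics see~\cite{Bla}.

For a function $f$, let $f^\to(J):=\{b:f^{-1}[b]\in J\}$. We write $J\leqKB K$ if $J\subseteq f^\to(K)$ for some finite-to-one $f$, and $J\leqKBd K$ if $f^\to(J)\subseteq K$ for some finite-to-one $f$. The ideals $J$ and $K$ are \emph{nearly coherent} if $f^\to(J)\cup f^\to(K)$ is contained in an ideal for some finite-to-one $f$. NCF says that this holds for all $J$ and $K$.

For relational systems, $\la X,Y,\sqsubset\ra\leqT\la X',Y',\sqsubset'\ra$ means that there are $\varphi_-\colon X\to X'$ and $\varphi_+\colon Y'\to Y$ such that $\varphi_-(x)\sqsubset'y'$ implies $x\sqsubset\varphi_+(y')$. If $\mathbf R\leqT\mathbf R'$, then $\bfrak(\mathbf R')\le\bfrak(\mathbf R)$ and $\dfrak(\mathbf R)\le\dfrak(\mathbf R')$. We identify an ideal $\mathcal I$ with $\la\mathcal I,\mathcal I,\subseteq\ra$, whose unbounding and dominating numbers are $\add(\mathcal I)$ and $\cof(\mathcal I)$.

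We use the following known results.

\begin{fact}\label{fact}
Let $J$ and $K$ be ideals on $\omega$.
\begin{enumerate}[label=\rm(\alph*)]
\item {\rm\cite{Tal}} $J$ is meager iff $f^\to(J)=\Fin$ for some finite-to-one $f$. Equivalently, $J$ is non-meager iff, for every sequence of pairwise disjoint finite sets, $J$ contains the union of an infinite subsequence. Maximal ideals are non-meager.
\item {\rm\cite[Thms.~A, B]{GM}} If $J$ is meager, then $\Ncal^*_J=\Ecal$ and $\Ncal_J=\Ncal$. Otherwise $\Ncal_J$ contains no co-meager set.
\item {\rm\cite[Thm.~2.15]{GM}} Each of $J\leqKB K$ and $J\leqKBd K$ implies $\Ncal^*_J\subseteq\Ncal^*_K$ and $\Ncal_K\subseteq\Ncal_J$. In particular, passing to a finite-to-one image of $J$ changes neither $\sigma$-ideal.
\item {\rm\cite[Thm.~C]{GM}} $J$ and $K$ are nearly coherent iff $\Ncal^*_J\subseteq\Ncal_K$.
\item {\rm\cite[Thms.~5.10, E]{GM}} $\Ncal_J\leqT\Sbf_J$, $\Ncal^*_J\leqT\Sbf_J$ and $\dfrak_\Fin(\Ob)=\cof(\Ncal)$.
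\end{enumerate}
\end{fact}

\begin{definition}
A \emph{semifilter} is a non-empty family $S$ of infinite subsets of $\omega$ such that $a\in S$ and $a\subseteq^*b$ imply $b\in S$. For $\bar c\in\Ob$ let
\[N(S,\bar c):=\{x\in\cantor:\bar c[x]\in S\},\]
and let $\Ncal(S)$ consist of all subsets of these sets. So $\Ncal_J=\Ncal(J^+)$ and $\Ncal^*_J=\Ncal(J^d)$.

A relation $R\subseteq\omega\times\omega$ is \emph{finite-to-finite} if $R[a]$ and $R^{-1}[a]$ are finite whenever $a$ is finite. Such an $R$ \emph{witnesses} $S\Subset T$ if $R[a]\in T$ for all $a\in S$.
\end{definition}

For $\bar c\in\Ob$ and a finite-to-finite $R$, define $R\bar c$ by $(R\bar c)_m:=\bigcup\{c_n:(n,m)\in R\}$. Then
\begin{equation}\label{eq:R}
(R\bar c)[x]=R[\bar c[x]]\quad\text{for all }x,\qquad\text{and hence } R\bar c\in\Ob.
\end{equation}

Fix a partition of $\omega$ into blocks $B_{k,i}$ ($k,i<\omega$) with $|B_{k,i}|=k+1$, and let $G_{k,i}$ be the set of $x\in\cantor$ that vanish on $B_{k,i}$. These clopen sets are independent and $\mu(G_{k,i})=2^{-k-1}$. For $t\in\baire$ put $\bar e^{\,t}:=\la G_{k,t(k)}:k<\omega\ra\in\Ob$. We write $\bar e^{\,0}$ when $t$ is constantly $0$. Since $(1-1/m)^m<1/2$, independence gives:
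\begin{equation}\label{eq:few}
\text{if }\mu(C)\le1/2,\text{ then }|\{i:G_{k,i}\subseteq C\}|\le2^{k+1}.
\end{equation}

\begin{mainlemma}\label{ML}
There is a positive $h\in\baire$ with the following property. For every $\bar d\in\Ob$ there are $\psi\in\prod_k[\omega]^{\le h(k)}$ and a finite-to-finite relation $R$ such that, for all $t\in\baire$ and $a\subseteq\omega$, some $x\in\bigcap_{k\in a}G_{k,t(k)}$ satisfies
\[\bar d[x]\subseteq^*R[\{k\in a:t(k)\in\psi(k)\}].\]
\end{mainlemma}

\begin{proof}
Let $s_k:=2^{1+2+\dots+(k+1)}$ and $h(k):=3\cdot4^ks_k^2$. Say that the members of $B_{k,i}$ have \emph{level} $k$. The level of a non-empty finite $u\subseteq\omega$ is the largest level $k$ of its members, and $i(u)$ is then the least $i$ such that $u$ meets $B_{k,i}$.

For finite $u\subseteq\omega$ and clopen $D$, let $\chi_u(x):=(-1)^{\sum_{j\in u}x(j)}$ and $\hat D(u):=\int_D\chi_u\,d\mu$. Recall that
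\[1_D=\sum_u\hat D(u)\chi_u,\qquad|\hat D(u)|\le\mu(D),\qquad\sum_u\hat D(u)^2\le1,\]
and that $\hat D(u)=0$ if $u$ contains a coordinate on which $D$ does not depend.

Choose $0=n_0<n_1<\cdots$ such that $\mu(\bigcup_{m\ge n_{j+1}}d_m)\le2^{-j}/s_{n_j}$ and each $d_m$ with $m<n_j$ depends only on coordinates of level ${<}n_{j+1}$. For $j\ge1$ put
\[D_j:=\bigcup_{n_j\le m<n_{j+1}}d_m,\qquad W_j:=[n_{j-1},n_{j+2}).\]
Let $R:=\bigcup_{j\ge1}W_j\times[n_j,n_{j+1})$. Let $\psi(k)$ consist of the numbers $i(u)$ such that $u$ has level $k$ and $|\hat D_j(u)|>2^{-k}/s_k$ for some $j$ with $k\in W_j$. There are at most three such $j$, and at most $4^ks_k^2$ such $u$ for each of them. So $|\psi(k)|\le h(k)$.

Fix $t$ and $a$. Put $a':=\{k\in a:t(k)\in\psi(k)\}$ and $B:=\bigcup_{k\in a}B_{k,t(k)}$. Let $\nu$ be the product measure under which the coordinates in $B$ are $0$ and all others are fair coins. Then $\int\chi_u\,d\nu$ is $1$ if $u\subseteq B$ and $0$ otherwise, so
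\[\nu(D_j)=\sum_{u\subseteq B}\hat D_j(u).\]
Note that at most $s_k$ subsets of $B$ are empty or have level ${\le}k$.

Suppose that $W_j\cap a'=\emptyset$. Sets $u$ of level ${\ge}n_{j+2}$ contribute nothing to the sum. If $u\subseteq B$ has level $k\in W_j$, then $k\in a$ and $i(u)=t(k)\notin\psi(k)$, so $|\hat D_j(u)|\le2^{-k}/s_k$. The remaining $u$ are empty or have level ${<}n_{j-1}$. Therefore
\[\nu(D_j)\le s_{n_{j-1}}\,\mu(D_j)+\sum_{k\in W_j}2^{-k}\le2^{1-j}+2^{2-j}.\]
By the Borel--Cantelli lemma, some $x$ vanishing on $B$ lies in only finitely many of the $D_j$ with $W_j\cap a'=\emptyset$. This gives $\bar d[x]\subseteq^*R[a']$.
\end{proof}

\section{The effect of subcoherence}\label{sec:coh}

Each inclusion can be tested on a single set.

\begin{theorem}\label{thm:incl}
For semifilters $S$ and $T$, the following are equivalent:
\[\text{\rm(i) }S\Subset T;\qquad\text{\rm(ii) }\Ncal(S)\subseteq\Ncal(T);\qquad\text{\rm(iii) }N(S,\bar e^{\,0})\in\Ncal(T).\]
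\end{theorem}

\begin{proof}
If $R$ witnesses (i), then $N(S,\bar c)\subseteq N(T,R\bar c)$ by~\eqref{eq:R}, so (ii) holds. Clearly (ii) implies (iii). Assume $N(S,\bar e^{\,0})\subseteq N(T,\bar d)$, and take $R$ from Main Lemma~\ref{ML} for $\bar d$. Given $a\in S$, there is an $x$ with $a\subseteq\bar e^{\,0}[x]$ and $\bar d[x]\subseteq^*R[a]$. Then $x\in N(S,\bar e^{\,0})$, so $\bar d[x]\in T$ and $R[a]\in T$.
\end{proof}

We recall the duality of semifilters from~\cite{BZ}. Let $S^\perp$ be the semifilter of all sets that meet every member of $S$. Thus $(J^d)^\perp=J^+$ and $(J^+)^\perp=J^d$. Since $b$ meets $R[a]$ iff $R^{-1}[b]$ meets $a$,
\begin{equation}\label{eq:dual}
\text{if $R$ witnesses }S\Subset T,\text{ then $R^{-1}$ witnesses }T^\perp\Subset S^\perp.
\end{equation}

\begin{theorem}\label{thm:ideals}
Let $J$ and $K$ be ideals on $\omega$.
\begin{enumerate}[label=\rm(\alph*)]
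\item $\Ncal^*_J\subseteq\Ncal^*_K$ iff $\Ncal_K\subseteq\Ncal_J$ iff $J\leqKB L\leqKBd K$ for some ideal $L$.
\item $\Ncal_J\subseteq\Ncal^*_K$ iff there is a finite-to-one $f$ such that $f^\to(J)=f^\to(K)$ is maximal.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{thm:incl} and~\eqref{eq:dual}, each of the first two statements is equivalent to $J^d\Subset K^d$. The third implies them by Fact~\ref{fact}(c).

Let $R$ witness $J^d\Subset K^d$. We may assume that $R$ contains the diagonal. The projections $\pi_0,\pi_1\colon R\to\omega$ are finite-to-one, and $L:=\{z\subseteq R:\pi_0[z]\in J\}$ is an ideal on the countable set $R$ with $J\subseteq\pi_0^\to(L)$. If $b\in\pi_1^\to(L)$, then $R^{-1}[b]\in J$, so $b\in K$ by~\eqref{eq:dual}. Thus $J\leqKB L\leqKBd K$.

(b) The implication from right to left follows from Fact~\ref{fact}(c), because $L^+=L^d$ for maximal $L$. Conversely, let $R$ witness $J^+\Subset K^d$. Enlarging $R$, we may assume that $R=\bigcup_{|i-j|\le1}I_i\times I_j$ for an interval partition $\la I_j:j<\omega\ra$. Being symmetric, $R$ also witnesses $K^+\Subset J^d$.

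Take an ultrafilter $U\supseteq J^d$ and $r<5$ such that $z:=\bigcup\{I_j:j\equiv r\bmod5\}\in U$. Let $f$ be finite-to-one and constant on $\bigcup_{|i-j|\le2}I_i$ for each $j\equiv r\bmod 5$. If $b\in f^\to(U)$, then $a:=z\cap f^{-1}[b]\in J^+$. Hence $R[a]\in K^d\subseteq K^+$ and $R[R[a]]\in J^d$. Both sets are contained in $f^{-1}[b]$. So the filters $f^\to(J^d)$ and $f^\to(K^d)$ contain, and therefore equal, the ultrafilter $f^\to(U)$.
\end{proof}

\begin{corollary}\label{cor:FD}
The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item The Filter Dichotomy.
\item $\Ncal^*_J=\Ncal_J$ for all non-meager $J$.
\item $\Ncal_J=\Ncal_K$ for all non-meager $J$ and $K$.
\item $\Ncal^*_J=\Ncal^*_K$ for all non-meager $J$ and $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:ideals}(b) with $K=J$ and Fact~\ref{fact}(a) give (i)$\Leftrightarrow$(ii), and Theorem~\ref{thm:ideals}(a) gives (iii)$\Leftrightarrow$(iv). Taking $K$ maximal in (iii) and (iv) gives (ii).

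Assume (ii), and let $J$ and $K$ be non-meager. Two applications of Fact~\ref{fact}(a) show that $J\cap K$ is non-meager. Both $\Ncal_J$ and $\Ncal_K$ lie between $\Ncal^*_{J\cap K}$ and $\Ncal_{J\cap K}$, so they are equal.
\end{proof}

We finish this section with the union and the intersection of these $\sigma$-ideals, and with the ideal $\mathcal{SN}$ of strong measure zero sets.

\begin{theorem}\label{thm:extremes}\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item $X\in\bigcup_J\Ncal^*_J$ iff, for some $\bar c\in\Ob$, every finite subset of $X$ is contained in infinitely many $c_n$. This family is an ideal iff {\rm NCF} holds.
\item If $\cof(\Ncal)=\mathfrak p$, then $\bigcap_J\Ncal_J=\Ecal$.
\item Under {\rm CH}, $\mathcal{SN}\nsubseteq\Ncal_J$ for every non-meager $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The condition on $X$ says exactly that the sets $\bar c[x]$, $x\in X$, lie in one filter $J^d$. Under NCF, Fact~\ref{fact}(d) shows that the union is $\Ncal_K$ for any maximal $K$. Conversely, suppose that the union is an ideal, and let $J,K$ be given. Some $\Ncal^*_L$ contains $N(J^d,\bar e^{\,0})\cup N(K^d,\bar e^{\,0})$. By Theorems~\ref{thm:incl} and~\ref{thm:ideals}(a), $\Ncal^*_J\subseteq\Ncal^*_L\subseteq\Ncal_L\subseteq\Ncal_K$. So $J$ and $K$ are nearly coherent.

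(b) Let $\{\bar c^\alpha:\alpha<\mathfrak p\}$ be dominating in $\Sbf_\Fin$, and let $X\notin\Ecal$. We build a $\subseteq^*$-decreasing sequence of infinite sets $a_\alpha$. At step $\alpha$, take an infinite pseudo-intersection $a$ of the earlier sets. As $\{x:a\subseteq^*\bar c^\alpha[x]\}\in\Ecal$, there is an $x_\alpha\in X$ for which $a_\alpha:=a\smallsetminus\bar c^\alpha[x_\alpha]$ is infinite. If $J^d$ contains every $a_\alpha$, then $x_\alpha\notin N(J^+,\bar c^\alpha)$ for all $\alpha$, so $X\notin\Ncal_J$.

(c) Enumerate $\Ob$ as $\{\bar c^\alpha:\alpha<\omega_1\}$ and the meager Borel sets as $\{Y_\alpha:\alpha<\omega_1\}$. By Fact~\ref{fact}(b), choose $x_\alpha\notin N(J^+,\bar c^\alpha)\cup\bigcup_{\beta\le\alpha}Y_\beta$. The set of these points is not in $\Ncal_J$. It has countable intersection with each meager set, so it has strong measure zero.
\end{proof}

\section{Cardinal characteristics}\label{sec:card}

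\begin{definition}
For $\bar c,\bar d\in\Ob$ let $E(\bar c,\bar d):=\{n:c_n\subseteq d_n\}$. For semifilters $S\Subset T$, the relational system $\Sbf(S,T)$ relates members $\bar c$ of $\Ob$ to pairs $(\bar d,R)$, with $\bar d\in\Ob$ and $R$ finite-to-finite, by
\[\bar c\sqsubset(\bar d,R)\quad\text{iff}\quad R[a\cap E(\bar c,\bar d)]\in T\text{ for all }a\in S.\]
\end{definition}

\begin{theorem}\label{thm:tukey}
If $S\Subset T$, then $\la\Ncal(S),\Ncal(T),\subseteq\ra\eqT\Sbf(S,T)$. In particular, $\Ncal^*_J\eqT\Sbf(J^d,J^d)$.
\end{theorem}

\begin{proof}
We have $\bar c[x]\cap E(\bar c,\bar d)\subseteq\bar d[x]$. So, by~\eqref{eq:R}, $\bar c\sqsubset(\bar d,R)$ implies $N(S,\bar c)\subseteq N(T,R\bar d)$. This proves $\leqT$.

For the converse, take $h$ from Main Lemma~\ref{ML}. Put $\varepsilon_0:=1$ and $\varepsilon_k:=2^{-k}/h(k)$ for $k>0$. Let $\la(I_{k,i},C_{k,i}):i<\omega\ra$ enumerate the pairs $(I,C)$ in which $I$ is a non-empty finite interval with $\min I\ge k$ and $C$ is clopen with $\mu(C)\le\varepsilon_k$.

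Given $\bar c\in\Ob$, choose an interval partition $\la I_k:k<\omega\ra$ with $\mu(\bigcup_{n\in I_k}c_n)\le\varepsilon_k$. Choose $t\in\baire$ such that $I_{k,t(k)}=I_k$ and $C_{k,t(k)}=\bigcup_{n\in I_k}c_n$. Define $\bar c'\in\Ob$ by $c'_n:=G_{k,t(k)}$ for $n\in I_k$, and let $\varphi_-(\bar c):=N(S,\bar c')$.

Given $Y\in\Ncal(T)$, choose $\bar d$ with $Y\subseteq N(T,\bar d)$, and take $\psi$ and $R$ from Main Lemma~\ref{ML}. Define
\begin{align*}
d'_n&:=\bigcup\{C_{k,i}:k<\omega,\ i\in\psi(k),\ n\in I_{k,i}\},\\
R'&:=\bigcup\{I_{k,i}\times R[\{k\}]:k<\omega,\ i\in\psi(k)\}.
\end{align*}
As $\min I_{k,i}\ge k$ and each $\psi(k)$ is finite, $d'_n$ is clopen and $R'$ is finite-to-finite. A point in infinitely many $d'_n$ belongs to $\bigcup_{i\in\psi(k)}C_{k,i}$ for infinitely many $k$, and this set has measure ${\le}2^{-k}$. Hence $\bar d'\in\Ob$. Let $\varphi_+(Y):=(\bar d',R')$.

Suppose that $\varphi_-(\bar c)\subseteq Y$, and let $a\in S$. Apply Main Lemma~\ref{ML} to $t$ and $b:=\{k:a\cap I_k\ne\emptyset\}$. The resulting $x$ satisfies $a\subseteq\bar c'[x]$. So $x\in Y$ and $\bar d[x]\in T$, which gives
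\[R[\{k\in b:t(k)\in\psi(k)\}]\in T.\]
If $k\in b$ and $t(k)\in\psi(k)$, then any $n\in a\cap I_k$ satisfies $c_n\subseteq d'_n$ and $R[\{k\}]\subseteq R'[\{n\}]$. Therefore $R'[a\cap E(\bar c,\bar d')]\in T$.
\end{proof}

\begin{corollary}\label{cor:tukey}
For every ideal $J$,
\[\Ncal^*_J\leqT\Ncal_J\eqT\la\Ncal_J,\Ncal,\subseteq\ra\eqT\Sbf_J.\]
\end{corollary}

\begin{proof}
If $\bar c\sqsubset(\bar d,R)$ in $\Sbf(J^+,\Fin^+)$, then $E(\bar c,\bar d)$ meets every member of $J^+$, that is, $\bar c\subseteq^J\bar d$. Hence
\[\Sbf_J\leqT\Sbf(J^+,\Fin^+)\eqT\la\Ncal_J,\Ncal,\subseteq\ra\leqT\Ncal_J.\]
Fact~\ref{fact}(e) gives the rest.
\end{proof}

Let $\bfrak_J$ be the unbounding number of $\baire$ ordered modulo $J$. Part (b) below adapts the corresponding bounds of Bartoszy\'nski and Shelah~\cite{BS} for $\Ecal$.

\begin{lemma}\label{lem:bounds}
For every ideal $J$:
\begin{enumerate}[label=\rm(\alph*)]
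\item $\mathfrak g\le\cof(\Ncal^*_J)$.
\item $\cov(\Ncal_J)\le\max\{\bfrak_J,\cov(\Ncal)\}$ and $\min\{\bfrak_J,\non(\Ncal)\}\le\non(\Ncal^*_J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For infinite $z\subseteq\omega$, let $X_z\in\Ecal$ be the set of $x$ that vanish at all but finitely many members of $z$. For $Y\in\Ncal^*_J$, the family $\mathcal G_Y:=\{z:X_z\nsubseteq Y\}$ is closed under infinite almost subsets. By Fact~\ref{fact}(b) for a maximal ideal extending $J$, $Y$ is not co-meager. So, given an interval partition, some $x\notin Y$ vanishes on infinitely many of its intervals, and their union is in $\mathcal G_Y$. Thus $\mathcal G_Y$ is groupwise dense. When $Y$ ranges over a cofinal subfamily of $\Ncal^*_J$, these families have empty intersection.

(b) Let $Z$ be null, and choose $\bar c\in\Ob$ with $\bar c[x]$ infinite for all $x\in Z$. For $f\in\baire$ define $\bar c^f\in\Ob$ by $c^f_n:=\bigcup_{n\le m\le f(n)}c_m$. For $x\in Z$ let $f_x(n):=\min(\bar c[x]\smallsetminus n)$. Then $x\in c^f_n$ iff $f_x(n)\le f(n)$. So the sets $N(J^+,\bar c^f)$ cover $Z$ when $f$ ranges over a family unbounded modulo $J$. If $|Z|<\bfrak_J$, then $Z\subseteq N(J^d,\bar c^f)$ for a single $f$.
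\end{proof}

\section{Consistency results}\label{sec:cons}

We take Cohen forcing to be ${}^{<\omega}\omega$, and $\Cbb_\lambda$ adds $\lambda$ Cohen reals. A real $z\in\baire$ codes the point $r(z):=z\bmod2$ of $\cantor$, and also a sequence $\bar a(z)\in\Ob$, defined as follows. Enumerate the clopen sets as $\la C_i:i<\omega\ra$ with $C_0=\emptyset$. Recursively, let
\[\beta(z\rest n):=1-\sum_{m<n}\mu(a_m(z)),\qquad
a_n(z):=\begin{cases}C_{z(n)}&\text{if }\mu(C_{z(n)})<\beta(z\rest n),\\ \emptyset&\text{otherwise.}\end{cases}\]
The number $\beta(s)$ is positive for every finite sequence $s$, and appending zeros to $s$ does not change it.

\subsection{Perturbing generic sequences}

Fix a countable transitive model $M$ of a large enough part of ZFC. In $M$, let $\Pbb$ be a finite support iteration in which each coordinate is designated to add either a Cohen real or a random real. A generic filter over $M$ is determined by its sequence $g=\la g_u\ra_u$ of generic reals. We call such a sequence \emph{generic}, and write $\Gamma_g$ for the filter and $\tau[g]$ for the value of a name $\tau$. The generic sequences form a Borel set, and $g\mapsto\Gamma_g$ is Borel.

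Changing finitely many entries of $g_u$, for a Cohen coordinate $u$, preserves genericity. Indeed, the new real is Cohen over $M[g\rest u]$ and generates the same model, and the rest of the iteration is defined in the same way over that model.

\begin{lemma}\label{lem:smooth}
For $p\in\Pbb$ there is a Borel probability measure $\Pr$ on the generic sequences $g$ with $p\in\Gamma_g$ that has the following property. For each random coordinate $u$, the law of $(g\rest u,g_u)$ is absolutely continuous with respect to the product of the law of $g\rest u$ with $\mu$. If there are no random coordinates, $\Pr$ can be a point mass.
\end{lemma}

\begin{proof}
We follow the usual construction of generics for an iteration. By induction on $\zeta$ we describe a random procedure, Borel in its input, for the following task. Given $\xi<\zeta$, $q\in\Pbb_\zeta$ and a generic $f$ of length $\xi$ with $q\rest\xi\in\Gamma_f$, extend $f$ to a generic of length $\zeta$ whose filter contains $q$.

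If $\zeta=u+1$, first extend to length $u$ below $q\rest u$. At a Cohen coordinate, construct a Cohen real extending the value of $q(u)$ by running through a fixed enumeration of the names in $M$ for dense sets. At a random coordinate, draw a point from the value of $q(u)$ according to normalized Lebesgue measure. It is almost surely random over the current model.

If $\zeta$ is a limit, fix a cofinal sequence $\xi=\xi_0<\xi_1<\cdots$ and enumerate the dense subsets of $\Pbb_\zeta$ in $M$. Start with $q_0:=q$. Suppose that the sequence has been built up to $\xi_j$, with $q_j\rest\xi_j$ in its filter. Take the first $q_{j+1}\le q_j$ in the $j$-th dense set such that $q_{j+1}\rest\xi_j$ is in that filter. Extend the sequence to $\xi_{j+1}$ below $q_{j+1}\rest\xi_{j+1}$. As supports are finite, the resulting filter contains every $q_j$, so it is generic.

All auxiliary choices are functions of the part of the sequence already built. So the conditional law of each random $g_u$, given $g\rest u$, is a normalized restriction of $\mu$.
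\end{proof}

Fix such a $\Pr$ and a finite set $F$ of Cohen coordinates. For $L<\omega$, an \emph{$L$-perturbation} is a Borel map $g\mapsto g'$, defined $\Pr$-almost everywhere, such that:
\begin{itemize}
\item $g'_u=g_u$ for $u\notin F$;
\item for $u\in F$, $g'_u$ differs from $g_u$ in finitely many places, all of them ${\ge}L$, and $g'_u$ is a Borel function of $g\rest(u+1)$.
\end{itemize}

\begin{lemma}\label{lem:cont}
Let $\tau\in M$ be a name for a natural number, and let $\eta>0$. There is an $L$ such that $\Pr(\tau[g']\ne\tau[g])<\eta$ for every $L$-perturbation.
\end{lemma}

\begin{proof}
We argue by induction on the length of the iteration. It suffices to treat the truth value of ``$q\in\Gamma_g$'' for each condition $q$. To see this, take a maximal antichain in $M$ deciding $\tau$, and note that $\Gamma_g$ meets some fixed finite part of it with probability ${>}1-\eta/2$. Since supports are finite, only the successor step needs proof. Let $u$ be the last coordinate.

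If $u$ is a Cohen coordinate, then $q(u)$ names a finite sequence. For large $L$, with probability close to $1$, this sequence has length ${\le}L$ and, by the induction hypothesis, neither it nor the truth value of ``$q\rest u\in\Gamma_g$'' is changed. Then the truth value of ``$q\in\Gamma_g$'' is unchanged.

Suppose that $u$ is random. For a generic $f$ of length $u$, let $Y(f)$ be the Borel set named by $q(u)$. Choose $\delta>0$ such that every Borel set of product measure ${\le}2\delta$ has probability ${<}\eta/2$ under the law of $(g\rest u,g_u)$. Let $\dot C$ name a clopen set with $\mu(\dot C\triangle q(u))<\delta$. By the induction hypothesis, for large $L$, both $\dot C$ and the truth value of ``$q\rest u\in\Gamma_g$'' are unchanged outside an event of probability ${<}\eta/2$. Now $f':=g'\rest u$ is a function of $f:=g\rest u$, and
\[\{(f,x):\dot C[f]=\dot C[f'],\ x\in Y(f)\triangle Y(f')\}\]
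has product measure ${\le}2\delta$. So it contains $(g\rest u,g_u)$ with probability ${<}\eta/2$. Outside these two events, $q\in\Gamma_g$ iff $q\in\Gamma_{g'}$.
\end{proof}

\subsection{Prescribing the four values}\label{sub:values}

Fix an admissible $\vec\kappa$ and a cardinal $\lambda\ge\kappa_4$. We define a set $I$ of coordinates. An \emph{active} coordinate $v$ has a kind, a set $w(v)\subseteq\{1,2,3,4\}$, and ranks $\rho_i(v)<\kappa_i$ for $i\in w(v)$. We set $\rho_i(v):=-1$ for $i\notin w(v)$. For each kind and each $w$ listed under it below, there is one coordinate for every tuple of ranks in $\prod_{i\in w}\kappa_i$.
\[\begin{array}{l|c|c|c|c}
&\text{bounding}&\text{escaping}&\text{covering}&\text{avoiding}\\\hline
\text{Case I: }\kappa_2\le\kappa_3&\{1,2,3,4\}&\{1\},\ \{4\}&\{2\},\ \{3\}&\{2,3\}\\
\text{Case II: }\kappa_3<\kappa_2&\{1,2,3,4\}&\{1\},\ \{4\}&\{2,3\}&\{2\},\ \{3\}
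\end{array}\]
Add $\lambda$ idle coordinates, all of whose ranks are $-1$. Well-order $I$ so that $\rho_3$ is non-decreasing. Let $\Pbb$ be the finite support iteration along $I$ that uses random forcing at the avoiding coordinates with $w=\{3\}$ and Cohen forcing elsewhere. In Case~I, $\Pbb$ is equivalent to $\Cbb_\lambda$.

For an active $v$ put
\[D(v):=\{u\in I:\rho_i(u)<\rho_i(v)\text{ for all }i\in w(v)\}.\]
A \emph{target} of $v$ is a ground model Borel function $y$ of countably many coordinates in $D(v)$. Its values lie in $\cantor$ if $v$ is covering, and in $\Ob$ otherwise. The pair $(v,y)$ is a \emph{requirement}. Depending on the kind of $v$, it \emph{holds at $n$} for the sequence $g$ if:
\[\begin{array}{ll}
\text{bounding:}&y(g)_n\subseteq a_n(g_v);\\
\text{escaping:}&G_{n,g_v(n)}\nsubseteq y(g)_n\ \text{ or }\ \mu(y(g)_n)>1/2;\\
\text{covering:}&y(g)\in a_n(g_v);\\
\text{avoiding:}&r(g_v)\notin y(g)_n.
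\end{array}\]

\begin{mainlemma}\label{ML2}
$\Pbb$ forces that any finitely many requirements hold simultaneously at infinitely many $n$.
\end{mainlemma}

\begin{proof}
A random coordinate $v$ comes after all of $D(v)$, so each of its requirements holds at all but finitely many $n$. We may therefore ignore these requirements.

Suppose that $p$ forces that some $l\ge1$ requirements hold simultaneously at no $n\ge N$. By collapsing a countable elementary submodel, we may assume that this happens in a countable transitive model $M$. Let $F$ be the set of first components of these requirements. From now on, ``target'' refers only to these $l$ requirements. Take $\Pr$ from Lemma~\ref{lem:smooth}, a point mass in Case~I, and let $\eta:=1/(5l)$. We will find a generic sequence whose filter contains $p$ and for which all $l$ requirements hold at some $n\ge N$.

\smallskip\noindent\emph{Step 1: freezing initial segments.}
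Let $e:=3$ in Case~I and $e:=2$ in Case~II. Then $e\in w(v)$ for every bounding or avoiding $v\in F$. List $F$ as $v_1,\dots,v_k$ with $\rho_e$ non-increasing. We choose $N\le L_1\le\dots\le L_{k+1}$ and numbers $\varepsilon_j=2^{-m_j}$.

By Lemma~\ref{lem:cont}, choose $L_1$ such that $\Pr(p\in\Gamma_{g'})>1-\eta$ for every $L_1$-perturbation. Given $L_j$, choose $m_j$ such that
\begin{equation}\label{eq:eps}
2^{L_j}l\varepsilon_j\le\eta\qquad\text{and}\qquad\Pr\big(l\varepsilon_j<\beta(g_{v_j}\rest L_j)\big)>1-\eta.
\end{equation}
If $e\notin w(v_j)$, put $L_{j+1}:=L_j$. Otherwise choose $L_{j+1}$ such that, for every $L_{j+1}$-perturbation, with probability ${>}1-\eta$ all targets $y$ of $v_j$ satisfy
\begin{equation}\label{eq:frozen}
\begin{cases}
\mu(y(g')_n)\le\varepsilon_j\text{ for all }n\ge L_{j+1}&\text{if $v_j$ is bounding or avoiding,}\\
y(g')\rest m_j=y(g)\rest m_j&\text{if $v_j$ is covering.}
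\end{cases}
\end{equation}
The second case is immediate from Lemma~\ref{lem:cont}. In the first, apply that lemma to the least index from which the measure bound holds for all targets of $v_j$, and take $L_{j+1}$ large enough to exceed this index with probability close to $1$.

Call a perturbation \emph{allowed} if it leaves $g_{v_j}\rest L_j$ unchanged for every $j$. If $e\in w(v_j)$, then $v_1,\dots,v_j\notin D(v_j)$. Undoing the changes at these coordinates turns an allowed perturbation into an $L_{j+1}$-perturbation and does not affect the targets of $v_j$. Hence all the estimates of this step hold for every allowed perturbation. Put $n:=L_{k+1}$.

\smallskip\noindent\emph{Step 2: making the changes.}
Let $Q:=\prod_{j=1}^k2^{2^{m_j}}$, and choose an integer $H\ge2^{n+1}Q/\eta$. Choose a function $\xi$ from the escaping members of $F$ into $H$ uniformly at random, independently of $g$. Probabilities now refer to the pair $(g,\xi)$. For each $\xi$ we define an allowed perturbation $g\mapsto g^\xi$, one coordinate at a time.

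To \emph{write} a clopen set $C$ at $v_j$ means to replace the entries of $g_{v_j}$ in $[L_j,n)$ by zeros and its $n$-th entry by the least index of $C$. If $\mu(C)<\beta(g_{v_j}\rest L_j)$, this makes $a_n(g^\xi_{v_j})=C$. Unions over $y$ below range over the targets of $v_j$, and $[s]$ denotes the basic clopen set determined by $s$.

First, at each escaping $v_j$ replace the $n$-th entry by $\xi(v_j)$. At each covering $v_j$ with $w(v_j)=\{3\}$, which occurs only in Case~I, write $\bigcup_y[y(g)\rest m_j]$.

Every remaining $v_j$ has $2\in w(v_j)$. Treat these coordinates in non-decreasing order of $\rho_2$. When $v_j$ is reached, $g^\xi\rest D(v_j)$ is final, and so are the values $y(g^\xi)$ of its targets.
\begin{itemize}
\item If $v_j$ is bounding, write $\bigcup_yy(g^\xi)_n$.
\item If $v_j$ is covering, write $\bigcup_y[y(g^\xi)\rest m_j]$.
\item If $v_j$ is avoiding, let $Y:=\bigcup_yy(g^\xi)_n$. By~\eqref{eq:frozen}, applied to the changes made so far, $\mu(Y)\le l\varepsilon_j$ with probability ${>}1-\eta$. For $t\in\cantor$, let $x_t$ agree with $r(g_{v_j})$ below $L_j$ and with $t$ elsewhere. When $\mu(Y)\le l\varepsilon_j$, we have $\mu\{t:x_t\in Y\}\le\eta$ by~\eqref{eq:eps}. By Fubini's theorem there is a $t$ for which $x_t\in Y$ has probability ${<}2\eta$. Choose $L'\ge L_j$ such that, with probability ${>}1-\eta$, $Y$ depends only on the first $L'$ coordinates. Replace $g_{v_j}$ by $t$ on $[L_j,L')$. Note that $t$ and $L'$ depend on neither $g$ nor $\xi$.
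\end{itemize}

At every stage these changes form an allowed perturbation. Only the dependence of $g^\xi_u$ on $g\rest(u+1)$ needs comment. It is trivial in Case~I, where $\Pr$ is a point mass. In Case~II, the changes at escaping and avoiding coordinates do not depend on $g$. Each bounding or covering $v$ has $3\in w(v)$, so it comes after all of $D(v)$.

\smallskip\noindent\emph{Step 3: counting failures.}
By~\eqref{eq:eps} and~\eqref{eq:frozen}, a bounding or covering requirement fails at $n$ for $g^\xi$ with probability ${<}2\eta$. By construction, an avoiding requirement fails with probability ${<}3\eta$.

Consider an escaping requirement $(v,y)$. Fix $g$ and all values of $\xi$ except $\xi(v)$. There are at most $Q$ possibilities for the list of sets written at the covering coordinates. Suppose that two values of $\xi(v)$ produce the same list. Then the two perturbed sequences agree at every coordinate other than $v$ that is not bounding. We have $v\notin D(v)$, and $D(u)\subseteq D(v)$ for each bounding $u\in D(v)$. By induction on $\rho_2(u)$, the two sequences also agree at all such $u$, and hence on all of $D(v)$. So $y(g^\xi)_n$ takes at most $Q$ values as $\xi(v)$ varies. By~\eqref{eq:few}, the requirement fails for at most $2^{n+1}Q$ values of $\xi(v)$, hence with probability ${\le}\eta$.

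The probability that $p\notin\Gamma_{g^\xi}$ or that some requirement fails at $n$ is thus at most $(3l+1)\eta<1$. This gives the desired generic sequence, a contradiction.
\end{proof}

\begin{theorem}\label{thm:values}
The ccc poset $\Pbb$ forces that $\vec\kappa$ is the constellation of $\Ncal_J$ for some maximal ideal $J$.
\end{theorem}

\begin{proof}
Work in $V[g]$. By Main Lemma~\ref{ML2}, there is a maximal ideal $J$ such that each requirement holds on a set in $J^d$. By the ccc, every member of $\Ob$ or $\cantor$ is the value at $g$ of a ground model Borel function of countably many coordinates. Fix a kind and one of its sets $w$. By regularity, any family of fewer than $\min_{i\in w}\kappa_i$ such functions, with values in the appropriate space, consists of targets of a single coordinate $v$ of that kind with $w(v)=w$. We apply this to each entry of the table.

The bounding coordinates give $\kappa_4$ sequences $\bar a(g_v)$ such that each subset of $\Ob$ of size ${<}\kappa_1$ is $\subseteq^J$-bounded by one of them. So $\kappa_1\le\bfrak_J(\Ob)$ and $\dfrak_J(\Ob)\le\kappa_4$. The $\kappa_1$ sequences $\bar e^{\,g_v}$, for $v$ escaping with $w(v)=\{1\}$, are $\subseteq^J$-unbounded. The escaping coordinates with $w(v)=\{4\}$ show that no family of size ${<}\kappa_4$ is dominating. By Corollary~\ref{cor:tukey}, $\add(\Ncal_J)=\kappa_1$ and $\cof(\Ncal_J)=\kappa_4$.

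The covering coordinates with a given $w$ provide $\max_{i\in w}\kappa_i$ sets $N(J^d,\bar a(g_v))\in\Ncal_J$, and every set of size ${<}\min_{i\in w}\kappa_i$ is contained in one of them. Hence
\[\cov(\Ncal_J)\le\max_{i\in w}\kappa_i\qquad\text{and}\qquad\non(\Ncal_J)\ge\min_{i\in w}\kappa_i.\]
In both cases of the table this gives $\cov(\Ncal_J)\le\kappa_2$ and $\non(\Ncal_J)\ge\kappa_3$.

The avoiding coordinates with a given $w$ provide $\max_{i\in w}\kappa_i$ points $r(g_v)$ that cannot be covered by fewer than $\min_{i\in w}\kappa_i$ members of $\Ncal_J$. In both cases this gives $\non(\Ncal_J)\le\kappa_3$ and $\cov(\Ncal_J)\ge\kappa_2$.
\end{proof}

\begin{theorem}\label{thm:cohen}
For uncountable $\lambda$, $\Cbb_\lambda$ forces statements {\rm(a)} and {\rm(b)} of Theorem~\ref{D}.
\end{theorem}

\begin{proof}
Admissibility is clearly necessary in both statements. In the extension, $\cov(\Ncal)=\aleph_1$ and $\non(\Ncal)\ge\lambda$. So, if $\cov(\Ncal_J)\le\lambda$, Lemma~\ref{lem:bounds}(b) yields
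\[\cov(\Ncal_J)\le\min\{\bfrak_J,\lambda\}\le\non(\Ncal^*_J)\le\non(\Ncal_J).\]
Together with Case~I of Theorem~\ref{thm:values}, this proves (a), and also (b) when $\kappa_2\le\kappa_3$.

Let $\vec\kappa$ be admissible with $\kappa_3<\kappa_2$. By (a), take maximal ideals $J_0$ and $J_1$ such that $\Ncal_{J_0}$ has constellation $(\kappa_1,\kappa_3,\kappa_3,\kappa_4)$ and $\Ncal_{J_1}$ has constellation $(\kappa_2,\kappa_2,\kappa_2,\kappa_2)$. Put $J:=J_0\cap J_1$. Taking termwise unions of sequences shows that $\Ncal^*_J=\Ncal_{J_0}\cap\Ncal_{J_1}$. The elementary rules for an intersection of two ideals~\cite[Lemma~6.4]{GM} give
\[\add(\Ncal^*_J)\ge\kappa_1,\quad\cov(\Ncal^*_J)=\kappa_2,\quad\non(\Ncal^*_J)=\kappa_3,\quad\cof(\Ncal^*_J)\le\kappa_4.\]
It remains to prove $\Sbf_{J_0}\leqT\Ncal^*_J$. By Theorem~\ref{thm:tukey}, it suffices to show that $\bar c\sqsubset(\bar d,R)$ in $\Sbf(J^d,J^d)$ implies $\bar c\subseteq^{J_0}\bar d$.

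Comparing uniformities, $\Ncal_{J_1}\nsubseteq\Ncal_{J_0}$. So there is a $b\in J_1^d$ with $R[b]\notin J_0^d$. If $E:=E(\bar c,\bar d)$ were in $J_0$, then $a:=b\cup(\omega\smallsetminus E)$ would be in $J^d$, although $R[a\cap E]\subseteq R[b]$ is not. Hence $E\in J_0^d$.
\end{proof}

\subsection{Separating the additivities and the cofinalities}

The system $\Sbf(J^d,J^d)$ lets a relation move the indices at which $c_n\subseteq d_n$, whereas $\Sbf_J$ does not. We exploit this difference.

\begin{theorem}\label{thm:sep}
Let $\aleph_1<\kappa<\lambda$ with $\kappa$ regular. Then $\Cbb_\lambda$ forces that some non-meager ideal $J$ satisfies
\[\add(\Ncal_J)=\aleph_1,\qquad\add(\Ncal^*_J)=\cof(\Ncal^*_J)=\kappa,\qquad\cof(\Ncal_J)\ge\lambda.\]
\end{theorem}

\begin{proof}
For $\alpha\le\kappa$ let $I_\alpha$ be the disjoint union of $\lambda$ and $\alpha\times2$, and index the Cohen reals by $I_\kappa$. For $\alpha<\kappa$ put $\bar d^\alpha:=\bar a(g_{\alpha,0})$. Let $m\mathrel{R_\alpha}n$ mean that $g_{\alpha,1}$ vanishes on $(\min\{m,n\},\max\{m,n\}]$. This is an equivalence relation with finite classes.

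Let $s$ be a finite set of pairs $(\alpha,\bar c)$ with $\alpha<\kappa$ and $\bar c\in\Ob\cap V[g\rest I_\alpha]$. Call a finite $Z\subseteq\omega$ \emph{$s$-closed} if
\[Z\subseteq R_\alpha[Z\cap E(\bar c,\bar d^\alpha)]\quad\text{for all }(\alpha,\bar c)\in s.\]
Finite unions of $s$-closed sets are $s$-closed. Let $A_s$ be the union of all $s$-closed sets. It shrinks when $s$ grows.

In $V$, regard each $\bar c$ in $s$ as a name on the corresponding $I_\alpha$, and call the ordinals occurring in $s$ its \emph{levels}. For a condition $q$ and large $n$, let $q^{s,n}$ result from padding $q(\alpha,1)$ with zeros to length $n+1$, for each level $\alpha$.

\smallskip\noindent\emph{Claim.} Suppose that all levels of $s$ are below $\delta\le\kappa$. For every $p$ and $N$ there are $q\le p$, agreeing with $p$ outside $I_\delta$, and a finite $Z\subseteq\omega\smallsetminus N$ such that $q^{s,n}$ forces $Z\cup\{n\}$ to be $s$-closed for all large $n$.

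\smallskip
We use induction on the number of levels, the case $s=\emptyset$ being trivial. Let $\alpha$ be the top level and $s^-$ the part of $s$ below it. Let $\bar c$ name the termwise union of the sequences of level $\alpha$. Extending $p$ on $I_\alpha$ and increasing $N$, assume that $p(\alpha,0)$ and $p(\alpha,1)$ have length ${\le}N$, and that $p$ forces $\mu(c_m)<\beta(p(\alpha,0))$ for all $m\ge N$.

By the induction hypothesis, extend on $I_\alpha$ to force that some non-empty finite $Z'\subseteq\omega\smallsetminus N$ is $s^-$-closed. Pick $m\in Z'$. Extend on $I_\alpha$ to decide $c_m$, and then at $(\alpha,0)$ to force $d^\alpha_m=c_m$. Apply the induction hypothesis once more, on $I_\alpha$, to obtain $q$ and $Z''\subseteq\omega\smallsetminus N$. Put $Z:=Z'\cup Z''$. For large $n$, $q^{s,n}$ forces that $Z\cup\{n\}$ is $s^-$-closed and lies in the $R_\alpha$-class of $m$. So this set is $s$-closed, which proves the claim.

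\smallskip
Let $\bar b$ name a member of $\Ob$ using a countable set $B$ of coordinates, and let $u\in\lambda\smallsetminus B$. It is forced that
\begin{equation}\label{eq:pos}
\text{each $A_s$ contains infinitely many $n$ with }G_{n,g_u(n)}\nsubseteq b_n.
\end{equation}
Indeed, given $s$, $p$ and $N$, we may assume that $p$ forces $\mu(b_n)\le1/2$ for $n\ge N$. Take $q$ from the claim and a large $n\ge\max\{N,|q(u)|\}$. Extend $q^{s,n}$ on $B$ to decide $b_n$, and then extend at $u$ using~\eqref{eq:few}.

In $V[g]$, the sets $A_s$ and the cofinite sets therefore generate a filter $J^d$. By~\eqref{eq:pos}, each member of $\Ob$ is $\subseteq^J$-above $\bar e^{\,g_u}$ for only countably many $u\in\lambda$. By Corollary~\ref{cor:tukey}, $\add(\Ncal_J)=\aleph_1$ and $\cof(\Ncal_J)\ge\lambda$.

Let $\bar c\in\Ob\cap V[g\rest I_\alpha]$ and $b\in J^d$. Choose $s\ni(\alpha,\bar c)$ with $A_s\subseteq^*b$. Then
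\[A_s\subseteq R_\alpha[A_s\cap E(\bar c,\bar d^\alpha)]\subseteq^*R_\alpha[b\cap E(\bar c,\bar d^\alpha)].\]
Thus $\bar c\sqsubset(\bar d^\alpha,R_\alpha)$ in $\Sbf(J^d,J^d)$. Every subset of $\Ob$ of size ${<}\kappa$ is contained in some $V[g\rest I_\alpha]$ with $\alpha<\kappa$. By Theorem~\ref{thm:tukey}, $\kappa\le\add(\Ncal^*_J)\le\cof(\Ncal^*_J)\le\kappa$. Finally, $\add(\Ecal)=\aleph_1$ in this model, so $J$ is non-meager by Fact~\ref{fact}(b).
\end{proof}

\subsection{Small covering and large uniformity}

\begin{theorem}\label{thm:centered}
Let $\aleph_1<\kappa<\lambda=\lambda^{<\kappa}$ be regular cardinals. Some ccc poset forces that there is a maximal ideal $K$ with
\[\cov(\Ncal_K)=\aleph_1<\mathfrak p=\mathfrak u=\mathfrak i=\kappa<\non(\Ncal_K)=\mathfrak c=\lambda.\]
\end{theorem}

\begin{proof}
Let $W$ be the extension by $\Cbb_\lambda$, so $\mathfrak c=\lambda$ in $W$. Take $J\in W$ from Theorem~\ref{thm:values} for $\vec\kappa=(\aleph_1,\aleph_1,\lambda,\lambda)$. By its proof there is a $\mathcal C\subseteq\Ob$ of size $\aleph_1$ such that every countable set is contained in $N(J^d,\bar c)$ for some $\bar c\in\mathcal C$.

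In $W$, there is a finite support iteration of $\sigma$-centered posets, of length $\lambda\kappa$, that forces $\mathfrak p=\mathfrak u=\mathfrak i=\kappa$ and $\mathfrak c=\lambda$; see~\cite[Sec.~6, (M6)]{GM}. A finite support iteration of $\sigma$-centered posets of length ${<}\mathfrak c^+$ is $\sigma$-centered (see~\cite{Tall}). So the non-zero elements of its Boolean completion are covered by ultrafilters $U_j$, $j<\omega$.

For a name $\dot x$ for a point of $\cantor$, define $x^j\in\cantor\cap W$ by $x^j(i)=1$ iff $\|\dot x(i)=1\|\in U_j$. For clopen $C$ we then have $x^j\in C$ iff $\|\dot x\in C\|\in U_j$. Call $(\dot x,\bar c)$ \emph{good} if $\bar c\in\Ob\cap W$ and $\bar c[x^j]\in J^d$ for all $j$.

Consider finitely many good pairs $(\dot x_i,\bar c^i)$, a set $b\in J^d$ and a condition $p$, say $p\in U_j$. For each of the infinitely many $n\in b\cap\bigcap_i\bar c^i[x_i^j]$, the element $p\wedge\bigwedge_i\|\dot x_i\in c^i_n\|$ lies in $U_j$, so it is non-zero. Hence, in the extension, there is a maximal ideal $K$ such that $K^d$ contains $J^d$ and the set $\bar c[x]$ for every good pair $(\dot x,\bar c)$.

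Every $\dot x$ forms a good pair with some $\bar c\in\mathcal C$, so $\cov(\Ncal_K)=\aleph_1$. Since $\non(\Ncal_J)=\lambda$ in $W$, any fewer than $\lambda$ names form good pairs with a single $\bar c$. So $\non(\Ncal_K)=\lambda$.
\end{proof}

\section{Open questions}\label{sec:Q}

The proof of Main Lemma~\ref{ML2} uses linearly ordered ranks, so it only produces regular values.

\begin{question}
Which constellations with singular entries are possible for $\Ncal_J$ when $J$ is maximal? Can $\cov(\Ncal_J)$ have countable cofinality for such a $J$?
\end{question}

The intersection of all $\Ncal_J$ equals $\Ecal$ when $\cof(\Ncal)=\mathfrak p$, while under NCF it is strictly larger by~\cite{GM}. We have no description of it in ZFC.

\begin{question}
Is $\bigcap_J\Ncal_J=\Ecal$ equivalent to a relation between classical cardinal characteristics? Does it follow from $\dfrak=\aleph_1$?
\end{question}

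\end{document}
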